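\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\Hal}{\mathcal H}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[H\"older and Lipschitz continuity of halo functions]{A short proof of the local H\"older continuity of halo functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be a collection of bounded open sets in $\R^n$, with geometric maximal operator $M_\B$ and halo function
\[
\phi_\B(t)\coloneqq\sup_{0<|E|<\infty}\frac{1}{|E|}\,|\{M_\B\chi_E>1/t\}|,\quad t>1.
\]
Hagelstein and Parissis proved that, for homothecy invariant density bases of convex sets, a Solyanik estimate $\phi_\B(t)-1\lesssim(1-1/t)^p$ near $t=1$ makes $\phi_\B$ locally H\"older continuous with exponent $p$. We deduce this theorem, including the behavior at $t=1$, from one inequality whose proof uses no geometry. The same inequality shows that every finite halo function is locally Lipschitz on $(1,\infty)$.
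\end{abstract}

\maketitle

\section{Introduction}

It has been understood since the work of Busemann and Feller \cite{bf} that the way a family of sets differentiates integrals is reflected in the action of its maximal operator on characteristic functions. To fix the terminology, let us call a nonempty collection $\B$ of nonempty bounded open subsets of $\R^n$ a \emph{basis}, and a \emph{density basis} if it also differentiates $L^\infty(\R^n)$. Its maximal operator is
\[
M_\B f(x)\coloneqq\sup_{x\in R\in\B}\frac1{|R|}\int_R|f|,
\]
an empty supremum being read as $0$. For $\alpha\in(0,1)$, the \emph{halo set} of a measurable set $E$ and the \emph{sharp Tauberian constant} of $\B$ are
\[
\Hal_{\B,\alpha}(E)\coloneqq\{M_\B\chi_E>\alpha\},\qquad
C_\B(\alpha)\coloneqq\sup_{0<|E|<\infty}\frac{|\Hal_{\B,\alpha}(E)|}{|E|}.
\]
The \emph{halo function} is given by $\phi_\B(t)\coloneqq C_\B(1/t)$ for $t>1$ and by $\phi_\B(t)\coloneqq t$ for $0\le t\le1$. By the classical theorem of \cite{bf}, the halo function of a homothecy invariant density basis is everywhere finite.

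Once a halo function is finite one may ask how regular it is. Beznosova and Hagelstein \cite{bh} showed that for a homothecy invariant density basis it is continuous on $(1,\infty)$, although it may jump at $1$. Such a jump is excluded by a \emph{Solyanik estimate} with exponent $p>0$, that is, by the existence of $A>0$ and $\alpha_o\in(0,1)$ with
\begin{equation}\label{e.sol}
C_\B(\alpha)-1\le A(1-\alpha)^p,\quad \alpha_o\le\alpha<1.
\end{equation}
Only $p\le1$ can occur. Indeed, testing on subsets of some $R\in\B$ of measure slightly larger than $\alpha|R|$ shows that $C_\B(\alpha)\ge1/\alpha$. The basic examples were found by Solyanik and by Hagelstein and Parissis.

\begin{thm}[\cite{hp13,sol}]\label{t.sol}
Estimate \eqref{e.sol} holds with $p=1/n$ for the basis of axis-parallel rectangles and for the basis of axis-parallel cubes. It holds with $p=1/(n+1)$ for the basis of Euclidean balls.
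\end{thm}

A recent preprint of Mukherjee \cite{mu} obtains the sharp exponent $2/(n+1)$ for balls when $n\ge2$.

Although \eqref{e.sol} concerns only levels close to $1$, Hagelstein and Parissis derived from it a regularity statement at all levels.

\begin{thm}[{\cite[Theorem 5]{hp15}}]\label{t.main}
Let $\B$ be a homothecy invariant density basis of convex sets in $\R^n$ that satisfies \eqref{e.sol} for some $p\in(0,1)$. Then $C_\B\in C^p(0,1)$ and $\phi_\B\in C^p([0,\infty))$.
\end{thm}

Their proof embeds each halo set in an iterated halo set. It uses John's ellipsoid, an approximation of convex sets by dyadic cubes, a Calder\'on--Zygmund decomposition, and a case analysis involving the Vitali covering lemma. H\"older continuity was later derived from Solyanik estimates in weighted, one-sided and discrete settings as well; see \cite{hpw,hpd,hps}.

Our aim is to give a short proof of Theorem~\ref{t.main} that needs none of these tools. Its one ingredient is the inequality
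\begin{equation}\label{e.key}
0\le C_\B(\alpha)-C_\B(\beta)\le\frac{\beta-\alpha}{1-\alpha}\,C_\B(\beta)\big(C_\B(\alpha)-1\big),\quad 0<\alpha<\beta<1,
\end{equation}
which we prove in \S\ref{s.key} for every basis with $C_\B(\alpha)<\infty$. In \S\ref{s.holder} we read off that finite halo functions are locally \emph{Lipschitz} on $(1,\infty)$. This confirms the suggestion, made at the end of \cite{hp15}, that better smoothness should hold there. The Solyanik estimate is needed only near the point $1$, where it enters through the last factor of \eqref{e.key}. The proof of Theorem~\ref{t.main} is complete at that stage. Since the abstract of \cite{hp15} states the result without the density hypothesis, we show in \S\ref{s.convex} how to remove that hypothesis too.

The construction behind \eqref{e.key} is due to Beznosova and Hagelstein. In the proof of \cite[Lemma 1]{bh} they raise finitely many averages of $\chi_E$ simultaneously by adding to $E$ a fixed proportion of its complement. They use this in an argument by contradiction and conclude only continuity, although a Lipschitz bound away from $1$ is latent in their computation. What we add is the observation that an exact count of the added measure yields \eqref{e.key}, with the factor $C_\B(\alpha)-1$, and that this inequality contains all of Theorem~\ref{t.main}. The opposite operation, deleting a fixed proportion of $E$ from each cell of the partition used below, appears in Sun's proof that $\phi_\B(t)/t$ is nondecreasing \cite[Lemma 2.2]{sun}.

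\section*{Notation}

Lebesgue measure is denoted by $|\cdot|$. For an interval $I$ and $0<p\le1$, we write $f\in C^p(I)$ if each compact $J\subset I$ admits a constant $L$ such that $|f(t)-f(s)|\le L|t-s|^p$ for all $s,t\in J$. Thus for $p=1$ the notation means that $f$ is locally Lipschitz, and such a function lies in $C^p(I)$ for every $p\in(0,1]$. The halo functions of the axis-parallel rectangles, the axis-parallel cubes and the balls are written $\phi_{\operatorname S}$, $\phi_{\operatorname{HL},c}$ and $\phi_{\operatorname{HL},b}$. We use freely that $C_\B$ is nonincreasing, and that $\Hal_{\B,\alpha}(E)$ is the union of the sets $R\in\B$ with $|E\cap R|>\alpha|R|$ and is therefore open.

\section{Comparison of sharp Tauberian constants at two levels}\label{s.key}

We now prove the inequality on which the paper rests. The idea is to fill in the same fraction $\theta$ of every hole that $E$ leaves in its halo.

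\begin{thm}\label{t.key}
Let $\B$ be any basis in $\R^n$ and let $0<\alpha<\beta<1$. If $C_\B(\alpha)<\infty$, then \eqref{e.key} holds.
\end{thm}

\begin{proof}
Put $\theta\coloneqq(\beta-\alpha)/(1-\alpha)\in(0,1)$, so that $(1-\theta)(1-\alpha)=1-\beta$. Let $0<|E|<\infty$ and let $K$ be a nonempty compact subset of $\Hal_{\B,\alpha}(E)$. Cover $K$ by finitely many sets $R_1,\dots,R_N\in\B$ with $|E\cap R_j|>\alpha|R_j|$, and call their union $U$.

Partition $U\setminus E$ into finitely many cells, two points lying in the same cell when they belong to exactly the same sets $R_j$. From each cell $P$ choose a subset of measure $\theta|P|$. This is possible because $r\mapsto|P\cap\{x_1<r\}|$ passes continuously from $0$ to $|P|$. Let $F$ be the union of $E\cap U$ and the chosen subsets, so that
\[
|F|=|E\cap U|+\theta|U\setminus E|=(1-\theta)|E\cap U|+\theta|U|.
\]
Each $R_j\setminus E$ is a union of cells, and hence
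\[
|R_j\setminus F|=(1-\theta)|R_j\setminus E|<(1-\theta)(1-\alpha)|R_j|=(1-\beta)|R_j|.
\]
This says that $U\subset\Hal_{\B,\beta}(F)$. We also have $U\subset\Hal_{\B,\alpha}(E)$, so $|U|\le C_\B(\alpha)|E|$. Therefore
\[
|K|\le C_\B(\beta)|F|\le C_\B(\beta)\big(1-\theta+\theta C_\B(\alpha)\big)|E|.
\]
Taking the supremum over $K$ and then over $E$ gives
\[
C_\B(\alpha)\le C_\B(\beta)+\theta\,C_\B(\beta)\big(C_\B(\alpha)-1\big).
\]
This is the upper bound in \eqref{e.key}, and the lower bound is the monotonicity of $C_\B$.
\end{proof}

\section{Local Lipschitz and H\"older continuity of halo functions}\label{s.holder}

Suppose that $C_\B$ is finite on $(0,1)$. For $0<a\le\alpha<\beta\le b<1$, inequality \eqref{e.key} gives
\[
0\le C_\B(\alpha)-C_\B(\beta)\le\frac{C_\B(a)^2}{1-b}\,(\beta-\alpha).
\]
Since $t\mapsto1/t$ is Lipschitz on $(1,\infty)$, we have proved the following.

\begin{cor}\label{c.lip}
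If a basis $\B$ has a finite halo function, then $C_\B$ is locally Lipschitz on $(0,1)$ and $\phi_\B$ is locally Lipschitz on $(1,\infty)$.
\end{cor}

A Solyanik estimate lets us continue across the point $1$.

\begin{thm}\label{t.holder}
Let $\B$ be a basis with finite halo function that satisfies \eqref{e.sol} for some $p\in(0,1]$. Then $C_\B\in C^p(0,1)$ and $\phi_\B\in C^p([0,\infty))$.
\end{thm}

\begin{proof}
The first assertion is contained in Corollary~\ref{c.lip}. For the second, write $\phi=\phi_\B$ and fix $T>1$. Setting $\alpha=1/t$ and $\beta=1/s$ in \eqref{e.key}, we obtain
\begin{equation}\label{e.phi}
0\le\phi(t)-\phi(s)\le\frac{\phi(s)}{s}\,\frac{t-s}{t-1}\,\big(\phi(t)-1\big)
\end{equation}
for $1<s<t$. As $\phi(1)=1$, this also holds for $s=1$.

There is a constant $A_T$ such that $\phi(t)-1\le A_T(t-1)^p$ for $1<t\le T$. For $t\le1/\alpha_o$ this follows from \eqref{e.sol}, and for the remaining $t$ it follows from $\phi(t)\le\phi(T)<\infty$. If $1\le s<t\le T$, the ratio $(t-s)/(t-1)$ lies in $(0,1]$ and so is at most its $p$-th power. Thus \eqref{e.phi} gives
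\[
0\le\phi(t)-\phi(s)\le\phi(T)\Big(\frac{t-s}{t-1}\Big)^pA_T(t-1)^p=\phi(T)A_T\,(t-s)^p.
\]
For $0\le s<t\le1$ we have $\phi(t)-\phi(s)=t-s\le(t-s)^p$. For $s<1<t\le T$ we add the estimates for $[s,1]$ and $[1,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
A homothecy invariant density basis has a finite halo function \cite{bf}, so Theorem~\ref{t.holder} applies.
\end{proof}

The three bases of Theorem~\ref{t.sol} are homothecy invariant density bases. We therefore recover the results of \cite{hp15} for the strong and Hardy--Littlewood maximal operators, with the exponent $1/n$ on $(1,\infty)$ raised to $1$.

\begin{cor}
The functions $\phi_{\operatorname S}$, $\phi_{\operatorname{HL},c}$ and $\phi_{\operatorname{HL},b}$ are locally Lipschitz on $(1,\infty)$, and the corresponding sharp Tauberian constants are locally Lipschitz on $(0,1)$. Moreover,
\[
\phi_{\operatorname S},\ \phi_{\operatorname{HL},c}\in C^{1/n}([0,\infty))\quad\text{and}\quad\phi_{\operatorname{HL},b}\in C^{1/(n+1)}([0,\infty)).
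\]
\end{cor}

If the estimate of \cite{mu} is used in place of Theorem~\ref{t.sol}, the last exponent becomes $2/(n+1)$ for $n\ge2$.

\section{Bases of convex sets without the density hypothesis}\label{s.convex}

Nothing above depends on this section. The density hypothesis served only to make the halo function finite. For a homothecy invariant basis of convex sets, finiteness of $C_\B$ at one level implies finiteness at every level, by a theorem of Hagelstein and Stokolos \cite{hs}. To avoid quoting that theorem, we give a direct proof through a form of the embedding in \cite[Theorem 4]{hp15}. The argument is of the ``ink spots'' type familiar from the work of Krylov and Safonov \cite{ks}. We use the Rogers--Shephard inequality \cite{rs}: every bounded open convex set $S\subset\R^n$ satisfies $|S-S|\le\binom{2n}{n}|S|\le4^n|S|$, where $S-S$ is the set of differences of points of $S$.

\begin{lem}\label{l.embed}
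Let $\B$ be a homothecy invariant basis of convex sets, let $0<\alpha\le1-\delta<1$, and put $c_n\coloneqq8^{-n}/2$. Then every measurable set $E$ satisfies
\[
\Hal_{\B,\alpha}(E)\subset\Hal_{\B,\alpha(1+c_n\delta)}\big(\Hal_{\B,1-\delta}(E)\big).
\]
\end{lem}

\begin{proof}
Write $H\coloneqq\Hal_{\B,1-\delta}(E)$ and note that $\alpha(1+c_n\delta)<1$. Given $R\in\B$ with $|E\cap R|>\alpha|R|$, we must show that $|H\cap R|>\alpha(1+c_n\delta)|R|$. This is clear if $R\subset H$, so we may assume that $|E\cap R|\le(1-\delta)|R|$.

Let $x\in E\cap R$ be a Lebesgue density point of $E$. The sets $x+t(R-x)$, $0<t\le1$, belong to $\B$, contain $x$ and lie in $R$. The average of $\chi_E$ over them is continuous in $t$, tends to $1$ as $t\to0$, and is at most $1-\delta$ at $t=1$. It therefore equals $1-\delta/2$ on one of them, say $R_x$. Then $x\in R_x\subset H\cap R$. In particular $H$ contains almost all of $E\cap R$.

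Let $K$ be a compact set of such points $x$, and cover it by finitely many of the $R_x$. Go through these in order of decreasing measure, keeping each one that is disjoint from those already kept. Every set $R_x$ of the cover then meets a kept set $S$ that is at least as large. Since $R_x-R_x\subset S-S$, we have $R_x\subset w+2(S-S)$ for any fixed $w\in S$. Hence $|K|\le8^n\sum_S|S|$, the sum being over the kept sets, and
\[
|H\cap R|\ge|E\cap R|+\sum_S|S\setminus E|=|E\cap R|+\frac\delta2\sum_S|S|\ge|E\cap R|+c_n\delta|K|.
\]
Letting $|K|$ increase to $|E\cap R|$ finishes the proof.
\end{proof}

\begin{thm}
Let $\B$ be a homothecy invariant basis of convex sets in $\R^n$ that satisfies \eqref{e.sol} for some $p\in(0,1]$. Then $C_\B$ is finite and locally Lipschitz on $(0,1)$, and $\phi_\B\in C^p([0,\infty))$.
\end{thm}

\begin{proof}
By \eqref{e.sol}, $C_\B$ is finite on $[\alpha_o,1)$. Lemma~\ref{l.embed} with $\delta=1-\alpha_o$ gives
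\[
C_\B(\alpha)\le C_\B\big(\alpha(1+c_n\delta)\big)\,C_\B(\alpha_o),\quad 0<\alpha\le\alpha_o.
\]
Finitely many applications carry any level into $[\alpha_o,1)$, so $C_\B$ is finite on $(0,1)$. Now apply Corollary~\ref{c.lip} and Theorem~\ref{t.holder}.
\end{proof}

\begin{remark}
Inequality \eqref{e.key} is an equality when $\B$ consists of a single set, since then $C_\B(\alpha)=1/\alpha$. Theorem~\ref{t.holder} loses nothing in the exponent on $[0,\infty)$, because a H\"older bound for $\phi_\B$ at $1$ is itself a Solyanik estimate. Thus, for a basis with finite halo function, \eqref{e.sol} is equivalent to $\phi_\B\in C^p([0,\infty))$. Our argument does not decide whether $\phi_{\operatorname S}$, $\phi_{\operatorname{HL},c}$ and $\phi_{\operatorname{HL},b}$ are differentiable at every point of $(1,\infty)$ when $n\ge2$.
\end{remark}

\end{document}
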